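\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\be}{\mathbf e}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\sym}{\operatorname{sym}}

\title{On the existence of generalized membrane shells\\ of the second kind}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the classification of linearly elastic shells due to Ciarlet and Lods, a generalized membrane shell is of the second kind if its mid-surface has a nonzero $H^1$ infinitesimal bending vanishing on the clamped edge, but none that is admissible for the flexural model. This class was introduced in 1996, and to our knowledge no member of it has been found. We prove that such shells exist. Over every bounded Lipschitz domain there are smooth graphs, arbitrarily close to a plate, that are of the second kind for every choice of the clamped edge, including the whole boundary. We also construct a shell of the second kind, clamped on a straight edge, that stays of the second kind under all small perturbations keeping the edge straight. For this family the optimal constant in Korn's first inequality scales like $h^{-5/3}$ in the thickness $h$. Under any load with a nonzero moment about the edge, the leading term of the three dimensional displacement is a bending that the flexural model excludes. The main tool for the second family is a Korn interpolation inequality on a surface whose curvature changes sign, with no boundary conditions.
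\end{abstract}

\section{Introduction}

Let $\omega\subset\R^2$ be a bounded connected Lipschitz domain and let $\theta\colon\bar\omega\to\R^3$ be a smooth injective immersion with unit normal $n$. The shell of thickness $h$ around the mid-surface $S=\theta(\omega)$ is the set
\[
\Omega^h=\{\theta(y)+tn(y)\ :\ y\in\omega,\ |t|<h/2\}.
\]
We fix a set $\Gamma_0\subset\partial\omega$ of positive length and clamp the shell on the part $\Sigma^h$ of its lateral face that lies over $\Gamma_0$. The behavior of the shell as $h\to0$ is governed by the infinitesimal bendings of $S$. These are the fields $\eta\in H^1(\omega,\R^3)$ whose linearized change of metric
\begin{equation}\label{1.1}
\gamma(\eta)=\sym(\nabla\theta^T\nabla\eta)
\end{equation}
vanishes; we call them \emph{bendings} for short. Two spaces of bendings enter the theory:
\begin{equation}\label{1.2}
\begin{aligned}
V_0&=\{\eta\in H^1(\omega,\R^3)\ :\ \gamma(\eta)=0\text{ in }\omega,\ \ \eta=0\text{ on }\Gamma_0\},\\
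V_F&=\{\eta\in V_0\ :\ \eta\cdot n\in H^2(\omega),\ \ \partial_\nu(\eta\cdot n)=0\text{ on }\Gamma_0\}.
\end{aligned}
\end{equation}
If $V_F\neq\{0\}$, the shell is \emph{flexural}, and three dimensional elasticity converges to a bending model posed on $V_F$ \cite{CLM}. If $S$ is elliptic and $\Gamma_0=\partial\omega$, the limit is the membrane model \cite{CL1}. All other shells are called \emph{generalized membrane shells}. Ciarlet and Lods \cite{CL2} divide them into shells of the \emph{first kind}, for which $V_0=\{0\}$, and shells of the \emph{second kind}, for which
\begin{equation}\label{1.3}
V_F=\{0\}\quad\text{and}\quad V_0\neq\{0\}.
\end{equation}
The distinction affects their convergence theorem: for the second kind the limit is identified only modulo $V_0$. We refer to \cite[Chapter 5]{Ciarlet} for a full account.

The generalized membrane shells whose kind has been determined are of the first kind. This is so for partially clamped elliptic shells \cite{LM}, and for the hyperbolic and parabolic shells studied in \cite{Mardare}. Recent work on Koiter's model, such as \cite{DPSY,Piersanti}, also treats the first kind. To our knowledge the following question has remained open: \textit{Is there a shell that satisfies (\ref{1.3})?} The difficulty is that one normally proves $V_F=\{0\}$ by unique continuation of the tangential displacement from $\Gamma_0$. Such an argument uses neither of the two additional conditions in the definition of $V_F$, so it proves $V_0=\{0\}$ as well.

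A quantitative measure of the rigidity of a shell is the optimal constant $K(h)$ in Korn's first inequality
\begin{equation}\label{1.4}
\|\nabla u\|_{L^2(\Omega^h)}^2\leq K(h)\|e(u)\|_{L^2(\Omega^h)}^2,\qquad u\in H^1(\Omega^h,\R^3),\quad u=0\text{ on }\Sigma^h,
\end{equation}
where $e(u)=\sym\nabla u$. For flexural shells $K(h)$ scales like $h^{-2}$. Under suitable conditions on the lateral face it scales like $h^{-3/2}$ when exactly one principal curvature vanishes \cite{GH1,GH2}, and like $h^{-4/3}$ and $h^{-1}$ for negative and positive Gaussian curvature respectively \cite{H1}. Chen and Yao \cite{CY} have recently obtained the scaling $h^{-4/3}$ for a class of annular shells with sign changing curvature, clamped on both boundary curves.

In the present work we answer the above question affirmatively. In fact each of the two conditions that separate $V_F$ from $V_0$, interior regularity and zero slope, can produce (\ref{1.3}) by itself. In both constructions the rigidity of the surface originates in its interior and not at the clamped edge. For the second construction we also find the order of $K(h)$ and the leading term of the three dimensional displacement.

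\section{Definitions and notation}

We write $\|\cdot\|$ for the norm of $L^2(\omega)$ and $\|\cdot\|_D$ for the norm of $L^2(D)$. On the shell we use the normalized norms
\[
\|u\|_h=h^{-1/2}\|u\|_{L^2(\Omega^h)},\qquad \|u\|_{1,h}=\|u\|_h+\|\nabla u\|_h .
\]
A function on $\omega$ is also regarded as a function on $\Omega^h$ independent of $t$. For such functions $\|\cdot\|$ and $\|\cdot\|_h$ are equivalent uniformly in small $h$. Polar coordinates in the plane are $(r,\varphi)$, with the frame $\be_r,\be_\varphi$, and $B_\rho$ is the disc of radius $\rho$ centered at the origin.

A \emph{rigid motion} is a field $q(x)=a\times x+b$ on $\R^3$. The bendings $q\circ\theta$ are called \emph{trivial}. Observe that
\begin{equation}\label{2.1}
\text{the only trivial bending in $V_F$ is zero.}
\end{equation}
Indeed, let $q\circ\theta\in V_F$ and let $\tau$ be the tangent to $\partial\omega$. At almost every point of $\Gamma_0$ we have $a\times\partial_\tau\theta=0$ and $(a\times\partial_\nu\theta)\cdot n=0$. Hence $a=0$, and then $b=0$.

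Suppose a part of $S$ is the graph of a function $f$ over a planar domain $D$, in some orthonormal coordinates. Split $\eta=(v,w)$ into its horizontal part $v\in\R^2$ and its vertical part $w$. Then
\begin{equation}\label{2.2}
\gamma(\eta)=e(v)+\sym(\nabla f\otimes\nabla w)=e(v+w\nabla f)-w\nabla^2f .
\end{equation}
Set
\[
A=\begin{bmatrix} f_{,22}&-f_{,12}\\ -f_{,12}&f_{,11}\end{bmatrix},\qquad Lw=\Div(A\nabla w).
\]
The matrix $A$ is divergence free. Eliminating $v$ from (\ref{2.2}) gives the classical equation
\begin{equation}\label{2.3}
Lw=2\gamma_{12,12}-\gamma_{11,22}-\gamma_{22,11},\qquad \gamma=\gamma(\eta),
\end{equation}
in the sense of distributions. For a radial function $f=f(r)$ we have
\begin{equation}\label{2.4}
A=\frac{f'}{r}\,\be_r\otimes\be_r+f''\,\be_\varphi\otimes\be_\varphi,\qquad
rLw=(f'w_{,r})_{,r}+\frac{f''}{r}w_{,\varphi\varphi}.
\end{equation}

We use Korn's first and second inequalities in the following form. \textit{Let $D\subset\R^d$ be the image of a fixed bounded connected Lipschitz domain under a bi-Lipschitz map. Then for every $u\in H^1(D,\R^d)$ there is a skew-symmetric matrix $W$ such that}
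\begin{equation}\label{2.5}
\|\nabla u-W\|_D\leq C\|e(u)\|_D,\qquad \|\nabla u\|_D\leq C(\|e(u)\|_D+\|u\|_D),
\end{equation}
\textit{where $C$ depends only on the fixed domain and on the bi-Lipschitz constant.} The constant is uniform because such sets are John domains with uniform parameters \cite{ADM}. The first inequality is invariant under dilations. We also use the trace inequality \cite[Theorem 1.5.1.10]{Grisvard}
\begin{equation}\label{2.6}
\|g\|_{L^2(\partial\omega)}^2\leq C\|g\|\,\|g\|_{H^1(\omega)},\qquad g\in H^1(\omega).
\end{equation}

\section{Main results}

Our first theorem shows that shells of the second kind exist for every domain and every clamped edge.

\begin{theorem}[Existence]\label{th:3.1}
For every bounded connected Lipschitz domain $\omega\subset\R^2$ there is a function $f\in C^\infty(\R^2)$ with the following property. For every $\alpha\neq0$ and every $\Gamma_0\subset\partial\omega$ of positive length, the shell with the mid-surface $\theta(y)=(y,\alpha f(y))$ is a generalized membrane shell of the second kind, and $\dim V_0=\infty$.
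\end{theorem}

The surfaces in Theorem~\ref{th:3.1} have structure on all scales. The next example is geometrically simple, and it is stable.

\begin{theorem}[A stable family]\label{th:3.2}
There exist a simply connected Lipschitz domain $\omega$, a closed arc $\Gamma\subset\partial\omega$, a smooth injective immersion $\theta_*$ of $\bar\omega$ mapping $\Gamma$ onto a straight segment, and a number $\epsilon_0>0$ such that the following holds. Assume that
\begin{equation}\label{3.1}
\theta\in C^\infty(\bar\omega,\R^3),\qquad \|\theta-\theta_*\|_{C^3(\bar\omega)}<\epsilon_0,\qquad \theta(\Gamma)\text{ is a straight segment}.
\end{equation}
Let $\Gamma_0$ be a closed subarc of positive length in the interior of $\Gamma$, and let $q_0$ be a rigid motion of unit angular velocity that vanishes on $\theta(\Gamma)$. Then
\[
V_0=\R\,(q_0\circ\theta)\quad\text{and}\quad V_F=\{0\},
\]
so the shell is a generalized membrane shell of the second kind.
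\end{theorem}

We call the shells in Theorem~\ref{th:3.2} \emph{hinged shells}. In the next two theorems the constants $c,C,h_0>0$ depend only on $\theta$ and $\Gamma_0$, unless we say otherwise.

\begin{theorem}[Korn's first inequality]\label{th:3.3}
For a hinged shell, every $h\in(0,h_0)$ and every $u\in H^1(\Omega^h,\R^3)$ vanishing on $\Sigma^h$, there is a number $\lambda$ such that
\begin{equation}\label{3.2}
\|u-\lambda q_0\|_{1,h}\leq\frac{C}{h^{2/3}}\|e(u)\|_h,\qquad |\lambda|\leq\frac{C}{h^{5/6}}\|e(u)\|_h .
\end{equation}
The optimal constant in (\ref{1.4}) satisfies
\begin{equation}\label{3.3}
ch^{-5/3}\leq K(h)\leq Ch^{-5/3}.
\end{equation}
\end{theorem}

\begin{theorem}[Response to a load]\label{th:3.4}
Consider a hinged shell with a constant elasticity tensor $\mathsf C$ that is positive definite on symmetric matrices. Let $F\in L^2(\omega,\R^3)$ have a nonzero moment $M=\int_SF\cdot q_0\,dS$ about the edge. Let $u^h$ minimize
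\[
\int_{\Omega^h}\Big(\frac12\,\mathsf Ce(u):e(u)-F\cdot u\Big)dx
\]
among the $H^1$ fields vanishing on $\Sigma^h$. Then for $h\in(0,h_0)$ there are numbers $\lambda_h$ such that
\begin{equation}\label{3.4}
c\leq\frac{h^{5/3}\lambda_h}{M}\leq C,\qquad \Big\|\frac{u^h}{\lambda_h}-q_0\Big\|_{1,h}\leq Ch^{1/6}.
\end{equation}
Here $c$ and $C$ also depend on $\mathsf C$, and $h_0$ also depends on $\mathsf C$ and $F$.
\end{theorem}

The two families are of the second kind for different reasons. The bendings that we construct for Theorem~\ref{th:3.1} are Lipschitz and vanish near $\partial\omega$, so only their regularity keeps them out of $V_F$. The bending $q_0\circ\theta$ of a hinged shell is smooth and violates only the slope condition.

Theorem~\ref{th:3.4} shows that the space $V_0$ has a mechanical meaning. Under a force density of order one, a flexural shell responds at the order $h^{-2}$ with an element of $V_F$. A hinged shell responds at the order $h^{-5/3}$ with an element of $V_0\setminus V_F$.

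\section{The key lemma}

In this section we construct $\theta_*$ and prove an interpolation inequality on all nearby surfaces with a straight edge. We replace the transverse component of the displacement by a smooth function that nearly solves a scalar equation of second order, estimate that function, and keep a free length $\delta$ to be optimized later. Korn interpolation inequalities are proved by such a replacement in \cite{GH1,H2}, where the scalar equation is Laplace's equation on thin cross sections; the version with a free length and no boundary conditions is in \cite{H2}. Here the scalar equation is (\ref{2.3}). The replacement is provided by a variant of Friedrichs' commutator lemma \cite{F1}.

\begin{lemma}\label{lem:4.1}
Let $D'\subset D\subset\R^2$ be bounded open sets, and let $f$ be smooth in $D$ with $A$ Lipschitz in $D$. Assume that for some $\kappa\geq0$ and $\delta_0\in(0,1)$,
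\begin{equation}\label{4.1}
(1+\kappa\delta)x+B_\delta\subset D\quad\text{for all}\quad x\in\overline{D'},\ \ \delta\in(0,\delta_0).
\end{equation}
Then for every $\eta=(v,w)\in H^1(D,\R^3)$ and $\delta\in(0,\delta_0)$ there is $\tilde w\in C^\infty(\overline{D'})$ such that $\|\tilde w\|_{D'}\leq\|w\|_D$ and
\begin{equation}\label{4.2}
\|L\tilde w\|_{D'}+\|\nabla\tilde w-\nabla w\|_{D'}\leq C\Big(\frac{\|\gamma(\eta)\|_D}{\delta^2}+\|\nabla w-g\|_D+\delta\|\nabla g\|_D\Big)
\end{equation}
for all $g\in H^1(D,\R^2)$. The constant $C$ depends only on $\kappa$, on $\sup_D|x|$ and on the Lipschitz constant of $A$.
\end{lemma}

\begin{proof}
Fix $j\in C_c^\infty(B_1)$ with $j\geq0$ and $\int j=1$, and put $j_\delta=\delta^{-2}j(\cdot/\delta)$. For $x\in\overline{D'}$ define
\[
JP(x)=\int j(\xi)P\big(x+\delta(\kappa x+\xi)\big)d\xi=\int j_\delta\big(x'-(1+\kappa\delta)x\big)P(x')dx'.
\]
By (\ref{4.1}) this makes sense for any distribution $P$ in $D$, and $JP$ is smooth. We have $\nabla JP=(1+\kappa\delta)J\nabla P$ and
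\begin{equation}\label{4.3}
\|JP\|_{D'}\leq\|P\|_D,\qquad \|J\nabla^2P\|_{D'}\leq\frac{C}{\delta^2}\|P\|_D,\qquad \|JP-P\|_{D'}\leq C\delta\|\nabla P\|_D .
\end{equation}
For the last bound one integrates $\nabla P$ along the segments $x+s(\kappa x+\xi)$, $0<s<\delta$, which lie in $D$.

For a vector field $P$ set $TP=\Div\big(A\,JP-J(AP)\big)$. We claim that
\begin{equation}\label{4.4}
\|TP\|_{D'}\leq C\|P\|_D,\qquad \|TP\|_{D'}\leq C\delta\|\nabla P\|_D .
\end{equation}
The operator $P\mapsto A\,JP-J(AP)$ has the kernel $j_\delta(x'-(1+\kappa\delta)x)(A(x)-A(x'))$. On its support $|x-x'|\leq C\delta$, and so $|A(x)-A(x')|\leq C\delta$. The gradient of the kernel in $x$ is therefore bounded by $C\delta^{-2}$, which gives the first bound. If $P\in H^1$, then $\Div A=0$ yields
\[
TP(x)=(1+\kappa\delta)\int j_\delta\big(x'-(1+\kappa\delta)x\big)\big(A(x)-A(x')\big):\nabla P(x')\,dx',
\]
which gives the second bound.

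Now take $\tilde w=(1+\kappa\delta)^{-1}Jw$, so that $\nabla\tilde w=J\nabla w$. Then
\[
L\tilde w=(1+\kappa\delta)J(Lw)+T(\nabla w-g)+Tg,\qquad \nabla\tilde w-\nabla w=(J-I)(\nabla w-g)+(J-I)g,
\]
and (\ref{4.2}) follows from (\ref{2.3}), (\ref{4.3}) and (\ref{4.4}).
\end{proof}

\noindent\textbf{The reference surface.} Choose a smooth function $f_*$ on $(1,7]$ such that
\begin{equation}\label{4.5}
f_*''>0,\qquad f_*(r)=-\sqrt{r^2-1}\quad\text{for }r\leq3,\qquad f_*'(4)=0 .
\end{equation}
Continue the curve $z=f_*(r)$ smoothly beyond $r=7$ by an arc of positive curvature. The arc rises, turns back towards the $z$ axis at a height greater than $\sup f_*$, and meets the axis at a right angle. Its last piece is taken on a circle centered on the axis. Rotating the whole curve about the axis gives a smooth embedded surface. The part $S_+$ between the pole and the lowest parallel $r=4$ has positive Gaussian curvature. Inside that parallel the curvature is negative, and for $r\leq3$ the surface lies on a hyperboloid of one sheet.

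We cut the hyperboloid along a closed curve. In the variable $\vartheta=\arccos(1/r)$ we have
\begin{equation}\label{4.6}
\nabla^2f_*=f_*''\,dr^2+rf_*'\,d\varphi^2=\frac{r^2}{\sqrt{r^2-1}}\,(d\vartheta^2-d\varphi^2),\qquad 1<r\leq3 .
\end{equation}
Let $\beta$ be the continuous $2\pi$-periodic function that equals $\varphi$ on $[\pi/6,\pi/3]$ and is affine on $[\pi/3,13\pi/6]$, where its slope is $-1/11$. Let $S_*$ be the surface left after removing the part $\vartheta\leq\beta(\varphi)$ of the hyperboloid. Its boundary lies in the region $2/\sqrt3\leq r\leq2$ and consists of two arcs. The first is the straight segment
\[
\{(1,s,-s)\ :\ 1/\sqrt3\leq s\leq\sqrt3\}.
\]
The second is a spiral, on whose tangent the form (\ref{4.6}) is strictly negative.

We parametrize $S_*$ by $y=(s\cos\varphi,s\sin\varphi)$, where $s$ is now the length along a meridian from the pole. This defines $\theta_*$ and a star-shaped Lipschitz domain $\omega$, which is a bi-Lipschitz image of a square. The arc $\Gamma$ is the preimage of the straight segment.

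\begin{lemma}[Interpolation inequality]\label{lem:4.2}
There exist $\epsilon_0,\delta_0,C>0$ such that for every $\theta$ satisfying (\ref{3.1}),
\begin{equation}\label{4.7}
\|\nabla\eta\|\leq C\Big(\frac{\|\gamma(\eta)\|}{\delta^2}+\|\nabla\eta-G\|+\delta\|G\|_{H^1(\omega)}+\|\eta\|\Big)
\end{equation}
for all $\eta\in H^1(\omega,\R^3)$, $G\in H^1(\omega,\R^{3\times2})$ and $\delta\in(0,\delta_0)$.
\end{lemma}

\begin{proof}
Denote
\[
\mathcal R=\delta^{-2}\|\gamma(\eta)\|+\|\nabla\eta-G\|+\delta\|G\|_{H^1(\omega)} .
\]
Whenever we apply Lemma~\ref{lem:4.1} to a piece of $S$ written as a graph, we take for $g$ the vertical row of $G$, transformed to the new variables as a gradient would be. The right hand side of (\ref{4.2}) is then at most $C\mathcal R$. The constants below involve at most three derivatives of $\theta$, so they are uniform under (\ref{3.1}) if $\epsilon_0$ is small.

For small $\epsilon_0$ the map $\theta$ is an injective immersion. The lower part of $S$ is the graph of a function $f$, close to $f_*$ in $C^3$, over the domain $D_6$, where
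\[
D_R=\{\rho(\varphi)<r<R\}.
\]
The function $\rho$ depends on $\theta$. It is piecewise smooth and uniformly Lipschitz, and $1.1<\rho<3$. Let $\nu$ be the outer unit normal of $D_6$ on the inner boundary $r=\rho(\varphi)$. On that boundary
\begin{equation}\label{4.8}
\be_r\cdot\nu<0,\qquad A\be_\varphi\cdot\be_\varphi>0,\qquad A\nu\cdot\nu\leq0 .
\end{equation}
The second inequality follows from $f_*''>0$ by continuity. For the third, note that $A\nu\cdot\nu$ is the value of the form $\nabla^2f$ on the unit tangent. It is negative on the spiral by (\ref{4.6}) and continuity, and it is zero on the other arc because $\theta(\Gamma)$ is straight.

\medskip
\noindent\textbf{Step 1. An estimate for smooth functions.} \textit{There is $\sigma\in(0,1/2)$ such that, with $N=\{4+\sigma<r<5\}$, every $\tilde w\in C^2(\overline{D_5})$ satisfies}
\begin{equation}\label{4.9}
\|\nabla\tilde w\|_{D_5}\leq C\big(\|L\tilde w\|_{D_5}+\|\nabla\tilde w\|_N\big).
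\end{equation}
We use the multiplier method for equations of mixed type \cite{F2}. Let $Z=m(r)\be_r$, where $m$ is smooth, $m=e^{\Lambda r}$ for $r\leq9/2$, and $m=0$ for $r\geq5$. Put $p=\nabla\tilde w$. Direct differentiation gives
\begin{equation}\label{4.10}
(Z\cdot p)L\tilde w=\Div X+Q(p),
\end{equation}
where
\begin{align*}
X&=(Z\cdot p)Ap-\tfrac12(Ap\cdot p)Z,\\
Q(p)&=\tfrac12(\Div Z)\,Ap\cdot p+\tfrac12\big((Z\cdot\nabla)A\big)p\cdot p-(\nabla Z)Ap\cdot p .
\end{align*}
For $f=f_*$, formula (\ref{2.4}) shows that
\[
Q(p)=\frac{mf_*''-m'f_*'}{2r}\,(p\cdot\be_r)^2+\frac r2\Big(\frac{mf_*''}{r}\Big)'(p\cdot\be_\varphi)^2 .
\]
On $[1.1,4]$ we have $f_*''>0$ and $f_*'\leq0$. Hence both coefficients are positive there once $\Lambda$ is large. They stay positive on $[1.1,4+\sigma]$ for some $\sigma\in(0,1/2)$. Consequently, if $\epsilon_0$ is small, then $Q(p)\geq c|p|^2$ in $D_{4+\sigma}$ for the perturbed function $f$ as well.

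The field $X$ vanishes for $r=5$. On the inner boundary write $p=a\nu+b\be_\varphi$. Since $Z\cdot\be_\varphi=0$, the mixed terms in $X\cdot\nu$ cancel, and (\ref{4.8}) gives
\[
X\cdot\nu=\tfrac12(Z\cdot\nu)\big(a^2A\nu\cdot\nu-b^2A\be_\varphi\cdot\be_\varphi\big)\geq0 .
\]
Integrating (\ref{4.10}) over $D_5$ we obtain
\[
c\|\nabla\tilde w\|_{D_{4+\sigma}}^2\leq C\|\nabla\tilde w\|_{D_5}\|L\tilde w\|_{D_5}+C\|\nabla\tilde w\|_N^2,
\]
which implies (\ref{4.9}).

\medskip
\noindent\textbf{Step 2. The lower part of the surface.} \textit{Writing $\eta=(v,w)$ over $D_6$, we have}
\begin{equation}\label{4.11}
\|\nabla w\|_{D_5}\leq C\big(\mathcal R+\|\nabla w\|_N\big).
\end{equation}
The function $d(x)=r-\rho(\varphi)$ has a uniformly bounded gradient in $r>1$, and $d((1+\kappa\delta)x)\geq\kappa\delta$ for $x\in\overline{D_5}$. Thus (\ref{4.1}) holds for $D'=D_5$ and $D=D_6$, with $\kappa$ large and $\delta_0$ small. Applying (\ref{4.9}) to the function $\tilde w$ of Lemma~\ref{lem:4.1} and using (\ref{4.2}), we get (\ref{4.11}).

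\medskip
\noindent\textbf{Step 3. Proof of (\ref{4.7}).} Let $S'$ be the part of $S$ left after removing the graph over $D_{4+\sigma}$. It is compact, it stays away from the boundary of $S$, and its Gaussian curvature is uniformly positive. We can therefore cover $S'$ by finitely many pieces of the following type, with coordinates and radii independent of $\theta$. In suitable orthonormal coordinates the piece is a graph over a disc $B_R$, and this graph continues within $S$ over $B_{3R}$ with a uniformly positive definite Hessian.

On such a piece $L$ is uniformly elliptic. Apply Lemma~\ref{lem:4.1} with $D'=B_{2R}$, $D=B_{3R}$ and $\kappa=0$. Caccioppoli's inequality
\[
\|\nabla\tilde w\|_{B_R}\leq C\big(\|L\tilde w\|_{B_{2R}}+\|\tilde w\|_{B_{2R}}\big)
\]
and (\ref{4.2}) give $\|\nabla w\|_{B_R}\leq C(\mathcal R+\|\eta\|)$. By (\ref{2.2}) and Korn's second inequality in the plane,
\begin{equation}\label{4.12}
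\|\nabla v\|_{B_R}\leq C\big(\|\gamma(\eta)\|_{B_R}+\|\nabla w\|_{B_R}+\|v\|_{B_R}\big).
\end{equation}
Thus the $L^2$ norm of $\nabla\eta$ over $S'$ is at most $C(\mathcal R+\|\eta\|)$. Since $S'$ contains the graph over $N$, this controls the last term in (\ref{4.11}). Finally, (\ref{4.12}) also holds with $D_5$ in place of $B_R$, and (\ref{4.7}) follows.
\end{proof}

If $\eta$ is a bending, we may let $\delta\to0$ and then let $G\to\nabla\eta$ in $L^2$. In this way $\mathcal R$ tends to zero, and (\ref{4.7}) and (\ref{4.11}) become
\begin{equation}\label{4.13}
\|\nabla\eta\|\leq C\|\eta\|,\qquad \|\nabla w\|_{D_5}\leq C\|\nabla w\|_N\qquad\text{whenever }\gamma(\eta)=0 .
\end{equation}

\section{Proof of the main results}

None of our surfaces is elliptic, so in Theorems~\ref{th:3.1} and \ref{th:3.2} it suffices to identify $V_F$ and $V_0$.

\begin{proof}[Proof of Theorem~\ref{th:3.1}]
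We cover almost all of $\omega$ by bumps, each of which is rigid without any boundary condition. Fix a smooth function $\chi$ that equals $1$ on $[0,3/2]$, is positive on $[0,2)$, and vanishes on $[2,\infty)$. Set
\[
\phi(r)=\int_r^\infty s(1-s^2)^4\chi(s)\,ds .
\]
Then $\phi(|x|)$ is smooth in the plane and vanishes outside $B_2$. The next lemma uses Cohn-Vossen's separation of variables for surfaces of revolution \cite{CV}. Arithmetic criteria for the rigidity of such surfaces are also classical, see \cite{Sabitov}.

\begin{lemma}\label{lem:5.1}
Let $L$ be the operator associated with $f(x)=\phi(|x|)$. Every $w\in H^1(B_2)$ with $Lw=0$ in $B_2$ is affine.
\end{lemma}

\begin{proof}
For an integer $k\geq0$ let $Y(r)$ be the $k$th Fourier coefficient of $w$ in $\varphi$. Then $Y\in H^1_{loc}(0,2)$, and by (\ref{2.4})
\begin{equation}\label{5.1}
(\phi'Y')'=\frac{k^2\phi''}{r}Y\quad\text{in }(0,2).
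\end{equation}
On $(0,1)$, with $\mathcal D=r\frac{d}{dr}$, this equation reads
\[
(\mathcal D^2-k^2)Y=r^2(\mathcal D^2+8\mathcal D-9k^2)Y .
\]
The origin is a regular singular point with the exponents $\pm k$. A solution that behaves like $r^{-k}$, or like $\log r$ when $k=0$, is incompatible with $w\in H^1$. Hence on $(0,1)$ the function $Y$ is a multiple of
\begin{equation}\label{5.2}
\sum_{l=k,k+2,\dots}a_lr^l,\qquad a_k=1,\qquad a_{l+2}=\frac{l^2+8l-9k^2}{(l+2)^2-k^2}\,a_l .
\end{equation}
For $k=0$ and $k=1$ this sum is $1$ and $r$ respectively. These functions solve (\ref{5.1}) on all of $(0,2)$ and correspond to affine $w$.

Let $k\geq2$. The numerator in (\ref{5.2}) vanishes only if
\[
(l+4-3k)(l+4+3k)=16 .
\]
The two factors have the same parity and the second is at least $12$, so this is impossible. Thus no $a_l$ vanishes. Moreover $a_{l+2}/a_l>1$ for large $l$, so the sum (\ref{5.2}) is unbounded as $r\uparrow1$. Since $Y$ is continuous at $r=1$, it must vanish on $(0,1)$.

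After subtracting an affine function from $w$, we may therefore assume that $Y=0$ on $(0,1]$ for every $k$. Equation (\ref{5.1}) then gives
\[
\phi'(r)Y'(r)=k^2\int_1^r\phi''(s)Y(s)\,\frac{ds}{s}.
\]
Since $\phi'(1)=0$ and $\phi''<0$ on $(1,3/2)$, we get $|Y'(r)|\leq k^2\max_{[1,r]}|Y|$ on that interval. By Gronwall's inequality $Y=0$ on $(1,3/2)$. Equation (\ref{5.1}) is regular on $(1,2)$, so $Y=0$ there too.
\end{proof}

By Vitali's covering theorem there are open discs $G_1,G_2,\dots$, with pairwise disjoint closures contained in $\omega$, that cover $\omega$ up to a null set. There are necessarily infinitely many of them. Cover each $G_i$ in the same way, and let $U_1,U_2,\dots$ be the list of all discs of this second generation. Denote the center and the radius of $U_j$ by $c_j$ and $\rho_j$. Define
\[
f=\sum_jf_j,\qquad f_j(y)=\epsilon_j\,\phi\Big(\frac{2|y-c_j|}{\rho_j}\Big),
\]
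where $\epsilon_j>0$ is so small that $\|f_j\|_{C^j}\leq2^{-j}$. Then $f\in C^\infty(\R^2)$, and $f=f_j$ in $U_j$. The argument below is unchanged if all the $\epsilon_j$ are multiplied by $\alpha\neq0$, so we take $\alpha=1$.

\medskip
\noindent\textbf{The space $V_F$.} Let $\eta=(v,w)\in V_F$. The tangential covariant components of $\eta$ form the vector $v+w\nabla f$, and by (\ref{2.2})
\[
e(v+w\nabla f)=w\nabla^2f\in H^1(\omega).
\]
Every second derivative of a planar field is a combination of first derivatives of its symmetrized gradient. Hence these components belong to $H^2(\omega)$. So does $\eta\cdot n$, and therefore $w\in H^2(\omega)$.

By (\ref{2.3}) and Lemma~\ref{lem:5.1}, the function $w$ is affine in each $U_j$. These discs cover almost all of $\omega$, so $\nabla^2w=0$ and $w$ is affine in $\omega$. Now (\ref{2.2}) gives $e(v+f\nabla w)=0$. Thus $v+f\nabla w$ is a planar rigid motion, which means that $\eta$ is trivial. By (\ref{2.1}), $\eta=0$.

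\medskip
\noindent\textbf{The space $V_0$.} The following fields are modeled on Hashin's assemblage of spheres \cite{Hashin}. For a disc $U$ with center $c$ and radius $\rho$ put $p_U(y)=(\rho^2-|y-c|^2)_+$. Fix one of the discs $G=G_i$, denote its center by $c$, and set
\begin{equation}\label{5.3}
w=p_G-\sum_{U_j\subset G}p_{U_j},\qquad v=-2\sum_{U_j\subset G}(c-c_j)f_j .
\end{equation}
The function $w$ is Lipschitz, the field $v$ is smooth, and both vanish outside $G$. In each $U_j\subset G$ we have $\nabla w=2(c-c_j)$ and $v=-f\nabla w$, so $\gamma(v,w)=0$ there by (\ref{2.2}). Hence $\gamma(v,w)=0$ almost everywhere in $\omega$, and $(v,w)\in V_0$.

This field is not zero, because at most one $c_j$ equals $c$. The fields associated with different discs $G_i$ have disjoint supports. Therefore $\dim V_0=\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:3.2}]
We show that for small $\epsilon_0$ \textit{every bending of $S$ is trivial}, with no boundary condition. The theorem then follows from (\ref{2.1}), because the rigid motions vanishing on the segment $\theta(\Gamma_0)$ are the multiples of $q_0$.

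\medskip
\noindent\textbf{Step 1. The convex part of $S_*$.} The rigidity of a convex surface that touches a plane along its boundary goes back to Rembs \cite{Rembs}. We give a proof for $S_+$ in the class $H^1$.

Let $(r(s),z(s))$, $0<s<s_0$, be the meridian of $S_+$, parametrized by length from the pole. Then $z'<0$ on $(0,s_0)$, while $z'(s_0)=0$ and $r'(s_0)=-1$. Let $\eta$ be a bending of $S_*$, and let $a,b,w$ be the $k$th Fourier coefficients of its components along $\be_r,\be_\varphi,\be_z$. They belong to $H^1(\epsilon,s_0)$ for every $\epsilon>0$. The equation $\gamma(\eta)=0$ is equivalent to
\begin{equation}\label{5.4}
a=-ikb,\qquad z'w'=ikr'b',\qquad rb'+(k^2-1)r'b+ikz'w=0 .
\end{equation}
For each $k$ the solutions of this system on $(0,s_0)$ form a two dimensional space. For $k=0,\pm1$ these spaces are exhausted by the six dimensional space of complexified rigid motions.

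Let $|k|\geq2$. By the third equation, $b'$ is continuous up to $s_0$. Since $|z'|\leq C(s_0-s)$ and $w'$ is square integrable near $s_0$, the second equation forces $b'(s_0)=0$. The third equation then gives $b(s_0)=0$.

The $k$th coefficient of $\eta_{,\varphi}\cdot\be_r$ is $(k^2-1)b$. Hence $\eta\in H^1$ implies $\int|b|^2r^{-1}ds<\infty$, and so $\liminf_{s\to0}|b(s)|=0$.

Now use $z$ as the variable along the meridian, so that $r$ is a concave function of $z$. Eliminating $w$ from (\ref{5.4}) we find
\[
r\,b_{,zz}=-(k^2-1)\,r_{,zz}\,b .
\]
Thus $|b|^2$ is convex in $z$. Its lower limit at both ends of the interval is zero, so $b=0$, and then $a=w=0$. We conclude that $\eta$ coincides with a rigid motion on $S_+$.

\medskip
\noindent\textbf{Step 2. The rest of $S_*$.} After subtracting that rigid motion we have $\eta=0$ on $S_+$, and in particular over the annulus $N$. Write $\eta=(v,w)$ over $D_5$. The second estimate in (\ref{4.13}) gives $w=0$ in $D_5$. Then $e(v)=0$ by (\ref{2.2}), and so $v=0$. Hence all bendings of $S_*$ are trivial.

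\medskip
\noindent\textbf{Step 3. Nearby surfaces.} Suppose that $\theta_j\to\theta_*$ in $C^3$, that each $\theta_j$ satisfies (\ref{3.1}), and that each has a nontrivial bending $\eta_j$. We may assume that $\|\eta_j\|=1$ and that $\eta_j$ is orthogonal in $L^2(\omega)$ to the trivial bendings of $\theta_j$. By (\ref{4.13}) the sequence is bounded in $H^1$. A subsequence converges weakly in $H^1$ and strongly in $L^2$. The limit is a bending of $S_*$ of norm one that is orthogonal to all trivial bendings. This contradicts Step~2.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:3.3}]
For $u\in H^1(\Omega^h,\R^3)$ denote
\[
E=\|e(u)\|_h,\qquad \eta(y)=\frac1h\int_{-h/2}^{h/2}u\big(\theta(y)+tn(y)\big)dt .
\]
We pass from $u$ to $\eta$ by the localization argument of Kohn and Vogelius \cite{KV}, see also \cite{FJM,LeMu}.

\begin{lemma}\label{lem:5.2}
For small $h$ there is a Lipschitz field $W$ of skew-symmetric matrices on $\bar\omega$ such that
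\begin{equation}\label{5.5}
\|\nabla u-W\|_h+h\|\nabla W\|+\|\nabla\eta-W\nabla\theta\|+\|\gamma(\eta)\|\leq CE .
\end{equation}
If $u=0$ on $\Sigma^h$, then $W$ can be chosen to vanish on $\Gamma_0$.
\end{lemma}

\begin{proof}
Take a maximal $h/4$-separated subset of $\Gamma_0$ and extend it to a maximal $h/4$-separated subset $\{y_i\}$ of $\bar\omega$. Since $\omega$ is a bi-Lipschitz image of a square, each set $\omega\cap(y_i+B_h)$ lies in a cell $\omega_i\subset\omega$ that is a uniformly bi-Lipschitz image of a square of side $h$. The cells have bounded overlap. The part $\Omega_i$ of the shell over $\omega_i$ is a uniformly bi-Lipschitz image of a cube of side $h$. By (\ref{2.5}) there are skew-symmetric matrices $W_i$ with
\begin{equation}\label{5.6}
\|\nabla u-W_i\|_{\Omega_i}\leq C\|e(u)\|_{\Omega_i}.
\end{equation}

Suppose $u=0$ on $\Sigma^h$ and $y_i\in\Gamma_0$. Let $\Sigma_i$ be the part of $\Sigma^h$ over a subarc of $\Gamma_0$ of length $h/2$ that contains $y_i$. The Poincar\'e and trace inequalities give
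\[
\int_{\Sigma_i}|W_ix+b_i|^2\leq Ch\|e(u)\|_{\Omega_i}^2
\]
for some vector $b_i$. Up to an error $O(h^2)$, the set $\Sigma_i$ is a plane rectangle with sides comparable to $h$. A skew-symmetric matrix is controlled by its restriction to any plane, so the left hand side is at least $ch^4|W_i|^2$. Thus $h^3|W_i|^2\leq C\|e(u)\|^2_{\Omega_i}$, and in this case we may and do take $W_i=0$ in (\ref{5.6}).

Put $\hat\psi_i(y)=(h-|y-y_i|)_+$ if $y_i\in\Gamma_0$. For the other indices use the same function multiplied by $\min\{1,\operatorname{dist}(y,\Gamma_0)/h\}$. Then $\sum\hat\psi_i\geq ch$ on $\bar\omega$. The functions $\psi_i=\hat\psi_i/\sum_l\hat\psi_l$ form a partition of unity with $|\nabla\psi_i|\leq C/h$. Set $W=\sum\psi_iW_i$. In the clamped case $W=0$ on $\Gamma_0$. The identities
\[
\nabla u-W=\sum\psi_i(\nabla u-W_i),\qquad \nabla W=\sum(W_i-\nabla u)\otimes\nabla\psi_i
\]
and (\ref{5.6}) bound the first two terms in (\ref{5.5}). The other two are bounded by means of
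\[
\nabla\eta-W\nabla\theta=\frac1h\int_{-h/2}^{h/2}(\nabla u-W)(\nabla\theta+t\nabla n)\,dt,\qquad
\gamma(\eta)=\sym\big(\nabla\theta^T(\nabla\eta-W\nabla\theta)\big).\qedhere
\]
\end{proof}

\noindent\textbf{Step 1. The free shell.} \textit{For every $u\in H^1(\Omega^h,\R^3)$ there is a rigid motion $q$ such that}
\begin{equation}\label{5.7}
\|u-q\|_{1,h}+\|\eta-q\circ\theta\|_{H^1(\omega)}\leq Ch^{-2/3}E .
\end{equation}
Since $W$ is skew-symmetric, $|W|\leq C|W\nabla\theta|$. Hence (\ref{5.5}) gives
\begin{equation}\label{5.8}
\|W\|+\|\nabla u\|_h\leq C(\|\nabla\eta\|+E).
\end{equation}
Apply (\ref{4.7}) with $G=W\nabla\theta$. By (\ref{5.5}) and (\ref{5.8}),
\[
\|\nabla\eta\|\leq C\Big(\frac{1}{\delta^2}+\frac{\delta}{h}\Big)E+C\delta\|\nabla\eta\|+C\|\eta\| .
\]
The two terms in the parentheses balance for $\delta=h^{1/3}$. For small $h$ we obtain
\begin{equation}\label{5.9}
\|\nabla\eta\|\leq C\big(h^{-2/3}E+\|\eta\|\big).
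\end{equation}

The thickness average of a rigid motion $q$ is $q\circ\theta$. Subtracting a rigid motion from $u$, we may thus assume that $\eta$ is orthogonal to the trivial bendings. We claim that then $\|\eta\|\leq Ch^{-2/3}E$ for small $h$. Otherwise there are $h_j\to0$ and fields with $\|\eta_j\|=1$ and $h_j^{-2/3}E_j\to0$. By (\ref{5.9}) and (\ref{5.5}), a subsequence of $\eta_j$ converges weakly in $H^1$ to a bending of norm one that is orthogonal to the trivial ones. The proof of Theorem~\ref{th:3.2} excludes this.

The estimate (\ref{5.7}) now follows from the claim, (\ref{5.8}), (\ref{5.9}) and the Poincar\'e inequality $\|u-\eta\|_h\leq Ch\|\nabla u\|_h$.

\medskip
\noindent\textbf{Step 2. The clamped shell.} Let $u=0$ on $\Sigma^h$. Take $q$ as in (\ref{5.7}), and take $W$ as in Lemma~\ref{lem:5.2} with $W=0$ on $\Gamma_0$. By (\ref{5.5}) and (\ref{5.7}),
\[
\|W-\nabla q\|\leq Ch^{-2/3}E,\qquad \|W-\nabla q\|_{H^1(\omega)}\leq Ch^{-1}E .
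\]
The matrix $\nabla q$ is constant, so the trace inequality (\ref{2.6}) gives
\begin{equation}\label{5.10}
|\nabla q|^2\leq C\|W-\nabla q\|_{L^2(\Gamma_0)}^2\leq Ch^{-5/3}E^2 .
\end{equation}
Since $\eta=0$ on $\Gamma_0$, the estimate (\ref{5.7}) also gives $\|q\circ\theta\|_{L^2(\Gamma_0)}\leq Ch^{-2/3}E$. The left hand side is a seminorm on the six dimensional space of rigid motions, and its kernel is $\R q_0$. Hence
\[
\|q-\lambda q_0\|_{1,h}\leq Ch^{-2/3}E
\]
for some $\lambda$. Together with (\ref{5.7}) and (\ref{5.10}), this proves (\ref{3.2}) and the upper bound in (\ref{3.3}).

\medskip
\noindent\textbf{Step 3. The Ansatz.} We rotate the shell about the edge and restore the boundary condition in a layer of width $\delta=h^{1/3}$. This is the classical width of layers along the asymptotic lines of a hyperbolic shell, see \cite{PMS}.

The tangent planes of $S$ along the edge contain the edge, and none of them is vertical. We can therefore choose orthonormal coordinates in which the edge lies on the $x_1$ axis and $S$ is, near $\theta(\Gamma_0)$, a graph
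\[
x_3=f(x_1,x_2),\qquad x_1\in I,\quad 0<x_2<x_2^0,\qquad f(x_1,0)=0 .
\]
Here $I$ is an open interval containing $\theta(\Gamma_0)$. Up to sign, $q_0=(0,-x_3,x_2)$, and we may assume the sign is positive. Let $\chi\in C_c^\infty(I)$ equal $1$ near $\theta(\Gamma_0)$. Let $\Psi\in C_c^\infty(-1,1)$ equal $s^2/2$ near $s=0$, and put $P(x_2)=\delta^2\Psi(x_2/\delta)$. Define
\begin{equation}\label{5.11}
\zeta=\chi(x_1)\Big[P'(x_2)\,(-f_{,1},\,-f_{,2},\,1)+P(x_2)\,(2f_{,12},\,f_{,22},\,0)\Big],
\end{equation}
extended by zero to the rest of $S$. By the second form of (\ref{2.2}),
\[
\gamma(\zeta)=e\big(\chi P\,(2f_{,12},f_{,22})\big)-\chi P'\,\nabla^2f .
\]
The terms containing $P'$ cancel in the entries $12$ and $22$. In the entry $11$ the only such term is $-\chi P'f_{,11}$, and $|f_{,11}|\leq Cx_2$ because the edge is straight. Hence $\zeta$ is supported in a set of area at most $C\delta$, and
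\begin{equation}\label{5.12}
|\gamma(\zeta)|\leq C\delta^2,\qquad |\zeta|\leq C\delta,\qquad |\nabla\zeta|\leq C,\qquad |\nabla^2\zeta|\leq C/\delta .
\end{equation}

Extend $\zeta$ to the shell by the Kirchhoff--Love rule $U(\theta+tn)=\zeta+t\mu$, where $\mu$ is the tangent field determined by $\mu\cdot\theta_{,\alpha}=-n\cdot\zeta_{,\alpha}$. In the basis $\theta_{,\alpha}+tn_{,\alpha}$, $n$, the components of $e(U)$ involving $n$ vanish. The other components differ from those of $\gamma(\zeta)$ by at most $Ch(|\nabla\zeta|+|\nabla^2\zeta|)$.

On $\theta(\Gamma_0)$ the fields $\zeta$ and $q_0|_S=(0,-f,x_2)$ agree together with their first derivatives. The Kirchhoff--Love extension of $q_0|_S$ is $q_0$ itself. Therefore $\hat u=q_0-U$ vanishes on $\Sigma^h$. By (\ref{5.12}),
\begin{equation}\label{5.13}
\|e(\hat u)\|_h^2\leq C\delta\Big(\delta^4+\frac{h^2}{\delta^2}\Big)\leq Ch^{5/3},\qquad \|\hat u-q_0\|_{1,h}^2\leq C\delta .
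\end{equation}
In particular $\|\nabla\hat u\|_h\geq c$ for small $h$, which proves the lower bound in (\ref{3.3}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:3.4}]
Put
\[
\ell_h(u)=\frac1h\int_{\Omega^h}F\cdot u,\qquad a_h(u)=\frac1h\int_{\Omega^h}\mathsf Ce(u):e(u).
\]
Then $a_h(u)$ is comparable to $\|e(u)\|_h^2$, and $\ell_h(q_0)\to M$ as $h\to0$. The minimizer satisfies
\[
\ell_h(u^h)=a_h(u^h)=\max_{u\neq0}\frac{\ell_h(u)^2}{a_h(u)},
\]
where the maximum is over the fields vanishing on $\Sigma^h$. For any such field (\ref{3.2}) gives, for small $h$,
\[
|\ell_h(u)|\leq C\big(|M|h^{-5/6}+\|F\|h^{-2/3}\big)\|e(u)\|_h\leq C|M|h^{-5/6}\|e(u)\|_h .
\]
On the other hand, the field $\hat u$ in (\ref{5.13}) satisfies $\ell_h(\hat u)\to M$ and $a_h(\hat u)\leq Ch^{5/3}$. Thus
\begin{equation}\label{5.14}
cM^2h^{-5/3}\leq\ell_h(u^h)=a_h(u^h)\leq CM^2h^{-5/3}.
\end{equation}
Applying (\ref{3.2}) to $u^h$ we find $\lambda_h$ with $\|u^h-\lambda_hq_0\|_{1,h}\leq C|M|h^{-3/2}$. Consequently
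\[
|\lambda_h\ell_h(q_0)-\ell_h(u^h)|\leq C\|F\|\,|M|\,h^{-3/2}.
\]
Since $3/2<5/3$, the first assertion in (\ref{3.4}) follows from (\ref{5.14}). The second follows on dividing the bound for $u^h-\lambda_hq_0$ by $|\lambda_h|$.
\end{proof}

\section{Some remarks}

The exponent $5/3$ is the arithmetic mean of $4/3$ and $2$, and (\ref{5.10}) explains why. The mean square deviation of the local rotation $W$ from a constant is controlled with the factor $h^{-4/3}$, and the mean square of its gradient with the factor $h^{-2}$. The clamp acts only on the trace of $W$, which lies halfway between these two quantities.

The fourth power in the definition of $\phi$ matters. If $\phi'=-r(1-r^2)^p$ near the unit disc, then the series corresponding to (\ref{5.2}) terminates exactly when $(l+p)^2-(2p+1)k^2=p^2$ for some $l\in\{k,k+2,\dots\}$. For $p=1$ this Pell equation has the solution $k=4$, $l=6$, and the bump is not rigid. For $p=4$ the number $2p+1$ is a square, and the equation factors.

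Both constructions give surfaces that are $C^\infty$ but not real analytic. This is more than the $C^3$ regularity required in the theory of Ciarlet and Lods. We do not know whether a shell of the second kind can have a real analytic mid-surface. For hinged shells we have determined the order of $\lambda_h$, but we have not shown that $h^{5/3}\lambda_h$ converges.

\end{document}
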